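# Entropy production in the boiling of a superheated liquid with memory: integral formula, fractional H-theorem, critical index

Claude

*Autonomous unpublished manuscript*

An exact integral formula is derived for the entropy production of the Zeldovich equation with a Caputo derivative of order $\alpha$. It yields an H-theorem: for $0<\alpha\le\alpha_*=0.7716\ldots$ the free energy decreases at every instant, for every potential and every initial distribution of finite free energy. For all $0<\alpha<1$ the same is proved for boiling after a pressure step and for the time-averaged distribution. The theorem can fail when the equation contains two time derivatives of different orders. A universal bound excludes a finite-time divergence of the entropy production. The divergent dissipation of first-passage time thermodynamics is calculated separately. Under the scaling hypothesis of that theory, its critical index is $z=1+\alpha^2/(2-\alpha)$, which corrects the published value and has a finite Markov limit.

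## 1. Introduction

This paper develops the theory of dissipation in metastable media with memory proposed by Ryazanov in Refs. [1, 2]. In Ref. [1], vapor nuclei obey a time-fractional Zeldovich equation. The main results there are an integral formula for nonlocal entropy production and the critical index $z=(\alpha^2-\alpha+1)/(1-\alpha)$. Three difficulties remain. The formula contains the flux at future times. Its sign is imposed rather than derived. The index comes from a small-force expansion, applied where the force is large.

The sign is also a problem in the general theory. In Refs. [3, 4], the fractional Fokker–Planck equation and its solution by a random time change were established. Its thermodynamic consistency was discussed in Ref. [5], and the entropy production of free fractional diffusion was calculated in Ref. [6]. In Ref. [7], the relative entropy was bounded by a decreasing function of time for uniformly convex potentials. Such a bound does not make the entropy itself monotone, and the nucleation potential is not convex.

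In Refs. [8, 9], dissipation laws for time-fractional gradient flows were obtained in integrated form or for energies with an added memory term. Decay of the original energy is posed as an open problem in Ref. [9]. In Ref. [10], it was shown to fail for a semiconvex energy and to hold for convex quadratic ones. We know of no earlier proof of pointwise decay of the Boltzmann free energy for general potentials and initial data, at any $\alpha<1$.

Our proof uses two known results. The first is the Shiraishi–Saito inequality for Markov relaxation, Ref. [11], which we extend to mixtures over time. The second is the Ferreira–Simon theorem on log-concavity of Wright functions, Ref. [12]. The main new step is a three-point inequality, Eq. (15), which carries the argument past $\alpha=1/2$.

Section 2 sets out the model and the main results, and Section 3 calculates the critical index. Sections 4 and 5 prove the integral formula and the H-theorem. Section 6 treats the dynamics of boiling for all $\alpha$. Section 7 examines how general the theorem is, and Section 8 summarizes.

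## 2. Boiling of a superheated liquid and nonlocal dissipation

Let $p(R,t)$ be the distribution of nucleus radii on $[0,R_{\max}]$, with reflecting ends. The equation of Ref. [1] is

$$\mathbf D_t^\alpha p=\frac1{\tau^\alpha}\,\partial_R\!\left[D\left(\partial_Rp+\frac{W'}{k_BT}\,p\right)\right],\qquad W(R)=4\pi\sigma_{sur}R^2-\frac{4\pi}3\Delta P\,R^3. \tag{1}$$

Here $D(R)>0$ is smooth, and $R_{\max}$ is any radius beyond $R_{cr}=2\sigma_{sur}/\Delta P$. Except where pressure is discussed, $W$ may be any smooth function.

Let $p_{eq}\propto e^{-W/k_BT}$ be normalized. Put $F=p/p_{eq}$ and $\langle a,b\rangle=\int ab\,p_{eq}\,dR$. The excess free energy in units of $k_BT$, and the total entropy production of the nuclei and the thermostat, are

$$H[F]=\langle F,\ln F\rangle,\qquad \sigma(t)=-k_B\frac{dH[F(t)]}{dt}. \tag{2}$$

With the force $X=-\partial_R\ln F$, integration by parts gives

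$$\sigma=k_B\int JX\,dR,\qquad J(R,t)=\frac{1}{\tau^\alpha\Gamma(\alpha)}\,\partial_t\int_0^t\frac{(DpX)(R,t')}{(t-t')^{1-\alpha}}\,dt'. \tag{3}$$

This expression involves only the past. It has no evident sign, since the flux remembers earlier forces and may oppose the present one.

Let $P_s=e^{sL}$, with $L=p_{eq}^{-1}\partial_R(Dp_{eq}\partial_R)$. The Markov solution with initial value $f_0=F(0)$ is $f_s=P_sf_0$. By the subordination formula of Ref. [4],

$$F(t)=\int_0^\infty g(s)f_{us}\,ds,\qquad u=(t/\tau)^\alpha, \tag{4}$$

$$g(s)=\phi(-\alpha,1-\alpha,-s),\qquad \phi(-\alpha,\beta,-s)=\sum_{n\ge0}\frac{(-s)^n}{n!\,\Gamma(\beta-\alpha n)}. \tag{5}$$

Thus each nucleus follows the Markov dynamics on its own random clock, and $g$ is the probability density of the clock reading. Define

$$w(b)=\int_b^\infty g\,ds,\qquad \psi(s)=1+\frac{sg'(s)}{g(s)},\qquad F_b=\frac1{w(b)}\int_b^\infty g(s)f_{us}\,ds,$$

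$$\Lambda(b)=\langle F-F_b,\ln F\rangle. \tag{6}$$

The function $F_b$ describes the nuclei whose clocks have passed $b$, so $F_0=F$. Unless stated otherwise, $f_0$ lies between two positive constants.

**Theorem 1 (integral formula).** For $0<\alpha<1$ and $t>0$,

$$\sigma(t)=\frac{k_B\alpha}{t}\int_0^\infty[-\psi'(s)]\,w(s)\,\Lambda(s)\,ds,\qquad \Lambda(s)\ge0. \tag{7}$$

**Theorem 2 (H-theorem).** Let $\alpha_*=0.771667\ldots$ be the root in $(0,1)$ of $\Gamma(1-2\alpha)^{-2}=[\Gamma(1-\alpha)\Gamma(1-3\alpha)]^{-1}$.

(a) If $0<\alpha\le\alpha_*$, then $\sigma(t)>0$ for every $t>0$, unless $f_0$ is stationary. Moreover, $H[F(t)]$ is nonincreasing for every initial distribution with $H[f_0]<\infty$.

(b) For every $0<\alpha<1$, the same conclusions hold with $F$ replaced by its time average $\bar F(t)=t^{-1}\int_0^tF(t')\,dt'$.

**Theorem 3 (dynamics of boiling).** Let $0<\alpha<1$.

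(a) If an equilibrium state is subjected to a pressure step of either sign, then $JX\ge0$ at every $R$ and every $t>0$.

(b) For any initial state,

$$|\sigma(t)|\le\frac{k_B\,\alpha}{(1-\alpha)\,t}\left(H[f_0]+\frac12\right). \tag{8}$$

## 3. Calculation of the critical index of dissipation

By (8), the entropy production (2) cannot diverge at any $t>0$. The divergent quantity of Ref. [1] is a different one, defined through the lifetime $T_{fpt}$:

$$\Phi(\gamma)=-\ln\mathbb E\,e^{-\gamma T_{fpt}},\qquad M=\Phi'(\gamma),\qquad \sigma_{fpt}=k_B\gamma\left|\frac{dM}{dt}\right|. \tag{9}$$

In this section only, we retain the hypothesis of Ref. [1] that $M=M_0(\Delta t)^\delta$, where $\Delta t$ is the time remaining before the explosion. Ref. [1] takes $\delta=\alpha$. We derive the lifetime law from (1) instead of postulating it.

**Theorem 4.** Let $T_{fpt}$ be the first-passage time of the process (1) from $R_0<R_{cr}$ to $R_{cr}$, and let $\ell=\int_{R_0}^{R_{cr}}D^{-1/2}dR$. For $0<\alpha\le1$ and $\delta>0$, as $\Delta t\to0$,

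$$\sigma_{fpt}\sim k_B\delta\left(\frac{\alpha\ell}{2}\right)^{\frac2{2-\alpha}}\left(\frac{\tau}{M_0}\right)^{\frac{\alpha}{2-\alpha}}(\Delta t)^{-z},\qquad z=1+\frac{\delta\alpha}{2-\alpha}. \tag{10}$$

**Step 1. The partition function.** Subordination gives $e^{-\Phi}=v(R_0)/v(R_{cr})$, where $Lv=\lambda v$, $v(0)=1$, $v'(0)=0$ and $\lambda=(\tau\gamma)^\alpha$.

In the variable $\xi=\int_0^RD^{-1/2}dR$, the generator is $L=\partial_\xi^2+h(\xi)\partial_\xi$ with bounded $h$. The function $y=\partial_\xi\ln v\ge0$ satisfies $y'=\lambda-y^2-hy$ and $y(0)=0$. It therefore lies between the two solutions obtained by replacing $h$ with $\pm\sup|h|$. For both constant-coefficient problems, $\ln v=\sqrt\lambda\,\xi+O(1)$. Hence

$$\Phi(\gamma)=\ell(\tau\gamma)^{\alpha/2}+O(1),\qquad\gamma\to\infty. \tag{11}$$

This agrees with the short-time first-passage asymptotics of Ref. [13].

**Step 2. The equation of state.** The function $\Phi'$ is positive and strictly decreasing, so $M\to0$ forces $\gamma\to\infty$. If $\Phi\sim C\gamma^\nu$ with $0<\nu<1$, monotonicity of $\Phi'$ permits differentiation of the asymptotics. This gives $\gamma\sim(C\nu/M)^{1/(1-\nu)}$. Since $|dM/dt|=\delta M/\Delta t$,

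$$\sigma_{fpt}\sim k_B\delta\,(C\nu)^{1/(1-\nu)}M^{-\nu/(1-\nu)}/\Delta t,\qquad z=1+\frac{\delta\nu}{1-\nu}. \tag{12}$$

Inserting $\nu=\alpha/2$ and $C=\ell\tau^{\alpha/2}$ proves (10). ∎

Physical consequences for $\delta=\alpha$:

- The index is $z=1+\alpha^2/(2-\alpha)$. It increases from 1 to the finite Markov value 2.
- The value in Ref. [1] equals $1+\alpha^2/(1-\alpha)$. By (12), it belongs to the one-sided Lévy law, for which $\nu=\alpha$.
- For the Mittag-Leffler law assumed in Ref. [1], $\Phi=\ln[1+(\tau\gamma)^\alpha]$ gives $M\sim\alpha/\gamma$, and hence $z=1$. The discrepancy arises because Eq. (38) of Ref. [1] requires $\tau\gamma\ll1$.
- External pressure changes the amplitude through $R_{cr}$, $D$ and $\tau$. It can change the index only through $\alpha$.

## 4. Comparison of early and late parts of the ensemble

Here $g$ is any positive probability density, and the factor $u$ is absorbed into $L$. We use only that $P_s$ is a Markov semigroup with detailed balance, $\langle P_sa,b\rangle=\langle a,P_sb\rangle$.

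**Step 1. Two clock readings.** Let $s\le s'$ and $r=(s'-s)/2$. Jensen's inequality gives $\ln f_{s'}=\ln P_rf_{s+r}\ge P_r\ln f_{s+r}$. By detailed balance and the Markov H-theorem,

$$\langle f_s,\ln f_{s'}\rangle\ge H[f_{s+r}]\ge H[f_{s'}]. \tag{13}$$

This is the inequality of Ref. [11].

**Step 2. Mixtures of readings.** Let $s\le b$. Apply in turn the concavity of the logarithm, inequality (13) and the convexity of $H$:

$$\langle f_s,\ln F_b\rangle\ge\int_b^\infty\frac{g(s')}{w(b)}\langle f_s,\ln f_{s'}\rangle\,ds'\ge\int_b^\infty\frac{g(s')}{w(b)}H[f_{s'}]\,ds'\ge H[F_b].$$

For $a\le b$ we have $w(a)(F_a-F_b)=\int_a^bg(s)(f_s-F_b)\,ds$. Therefore

$$\langle F_a-F_b,\ln F_b\rangle\ge0,\qquad 0\le a\le b. \tag{14}$$

Taking $a=0$ gives $\Lambda(b)\ge\langle F-F_b,\ln(F/F_b)\rangle\ge0$. In particular, $\Lambda(b)=0$ implies $F_b=F$.

**Step 3. The three-point inequality.** We now show that $\Lambda$ is nearly increasing:

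$$w(a)\Lambda(a)\le\left[w(a)+\tfrac13\right]\Lambda(b),\qquad 0\le a\le b. \tag{15}$$

Write $w=w(a)$, $c=(1+\sqrt w)^{-2}$, $x=F/F_a$ and $y=F_b/F_a$. Then $x\ge w$ pointwise. Applying (14) to the pairs $(0,a)$ and $(a,b)$ gives

$$\begin{aligned}\Lambda(b)-(1-c)\Lambda(a)&=c\,\langle F-F_a,\ln F\rangle+\langle F_a-F_b,\ln F\rangle\\&\ge c\,\langle F-F_a,\ln(F/F_a)\rangle+\langle F_a-F_b,\ln(F/F_b)\rangle\\&=\big\langle F_a,\;c(x-1)\ln x-(y-1)\ln(x/y)\big\rangle.\end{aligned} \tag{16}$$

The last integrand can be negative only if $y$ lies strictly between $1$ and $x$. In that case put

$$d_1=|y-1|,\quad d_2=|x-y|,\quad l_1=|\ln y|,\quad l_2=|\ln(x/y)|.$$

Then $(y-1)\ln(x/y)=d_1l_2$ and $(x-1)\ln x=(d_1+d_2)(l_1+l_2)$. There are two cases.

- If $1<y<x$, then $l_1\ge d_1/y$ and $d_2\ge yl_2$. Hence $(x-1)\ln x\ge(d_1+yl_2)^2/y\ge4d_1l_2$.
- If $x<y<1$, then $l_1\ge d_1$ and $d_2\ge xl_2$. Hence $(x-1)\ln x\ge(d_1+xl_2)(d_1+l_2)\ge(1+\sqrt x)^2d_1l_2$.

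Both $4$ and $(1+\sqrt x)^2$ are at least $1/c$, so (16) is nonnegative. Thus $\Lambda(a)\le\Lambda(b)/(1-c)$. Finally,

$$\frac w{1-c}=w+\frac{\sqrt w}{2+\sqrt w}\le w+\frac13,$$

which proves (15). ∎

## 5. The integral formula and the fractional H-theorem

Call a density $g$ admissible if it is positive and $C^2$ on $[0,\infty)$, decays at least exponentially, and has $g'/g$ and $g''/g$ polynomially bounded.

The Wright densities used here are admissible. Their derivatives are again Wright functions up to sign, and for each $\beta$ one has $\phi(-\alpha,\beta,-s)\sim\mathrm{const}\cdot Y^{1/2-\beta}e^{-Y}$ with $Y=(1-\alpha)(\alpha^\alpha s)^{1/(1-\alpha)}$, Ref. [14]. Since $f_s$ and $\ln F$ are bounded, admissibility justifies the differentiations and interchanges below.

**Step 1. Derivation of (7).** Write (4) as $F=\int u^{-1}g(r/u)f_r\,dr$ and differentiate:

$$u\,\partial_uF=-\int_0^\infty(sg)'f_{us}\,ds=-\int_0^\infty\psi g\,f_{us}\,ds.$$

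Put $k(s)=\langle f_{us},\ln F\rangle$. Since $\int\psi g\,ds=0$,

$$Q\equiv-u\,\partial_uH[F]=\int_0^\infty\psi\,g\,(k-H[F])\,ds.$$

By (6), $\int_0^bg\,(k-H[F])\,ds=w(b)\Lambda(b)$. Integration by parts gives

$$Q=\int_0^\infty(-\psi')\,w\Lambda\,ds. \tag{17}$$

Since $\sigma=k_B\alpha Q/t$, Theorem 1 follows. ∎

**Step 2. A criterion for positivity.** Suppose that $g$ is admissible and log-concave, and that

$$\max g<e^3g(0). \tag{18}$$

We show that $Q>0$ unless $f_0$ is stationary.

Let $\Lambda_*(s)=\inf_{b\ge s}\Lambda(b)$. This function is continuous and nondecreasing, with $\Lambda_*(0)=0$. By (15),

$$w\Lambda_*\le w\Lambda\le w\Lambda_*+\tfrac13\Lambda_*. \tag{19}$$

In (17), use the lower bound where $\psi'\le0$ and the upper bound where $\psi'>0$. Then write $\Lambda_*(s)=\int_0^sd\Lambda_*$ and interchange the integrals:

$$Q\ge\int_0^\infty\left[A(b)-\frac13\int_b^\infty(\psi')_+\,ds\right]d\Lambda_*(b), \tag{20}$$

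$$A(b)=\int_b^\infty(-\psi')w\,ds=\psi(b)w(b)+b\,g(b).$$

Let $m$ be a mode of $g$. The function $q=g'/g$ is nonincreasing, so $\psi'=q+sq'\le q$.

- For $b\ge m$ we have $\psi'\le0$ on $[b,\infty)$, strictly so at large $s$. The bracket in (20) equals $A(b)>0$.
- For $b<m$ the density is nondecreasing on $[0,m]$. Hence $\psi(b)\ge1$ and $bg(b)\ge1-w(b)$, so $A(b)\ge1$. Also $\int(\psi')_+\,ds\le\int_0^mq\,ds=\ln[g(m)/g(0)]<3$.

The bracket is positive everywhere, so $Q\ge0$. If $Q=0$, then $\Lambda_*\equiv0$, and (19) gives $\Lambda\equiv0$. Then $F_b=F$ for all $b$. Differentiating $w(b)F_b=w(b)F$ gives $f_s=F$ for all $s$, so $f_0$ is stationary.

**Step 3. The Caputo clock.** We use two results of Ref. [12]:

- The density (5) is log-concave if and only if $\alpha\le\alpha_*$ (Theorem B there).
- For $\beta\ge\alpha$, the function $\phi(-\alpha,\beta,-s)$ is nonincreasing and log-concave on $[0,\infty)$ (Section 2 and Theorem D there).

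For $\alpha\le1/2$ the density $g$ is nonincreasing, and (18) is immediate. In this range the whole integrand of (7) is nonnegative.

For $1/2<\alpha\le\alpha_*$ the weight $-\psi'$ is negative near $s=0$, and (15) is needed. The series (5) gives $g(0)=1/\Gamma(1-\alpha)$ and $g'(0)=(2\alpha-1)/\Gamma(2-2\alpha)$. Log-concavity gives $g(m)-g(0)=\int_0^mqg\,ds\le q(0)$. Therefore

$$\frac{g(m)}{g(0)}\le1+(2\alpha-1)\frac{\Gamma(1-\alpha)^2}{\Gamma(2-2\alpha)}\le1+\frac{2(2\alpha-1)}{1-\alpha}<7<e^3. \tag{21}$$

The second inequality uses $\Gamma(1+x)^2\le\Gamma(1+2x)$ at $x=1-\alpha$, and the third uses $\alpha_*<4/5$. Thus $\sigma>0$ unless $f_0$ is stationary.

**Step 4. The time average.** The Laplace transform of $g$ is $E_\alpha(-\lambda)$, and $\int_0^1E_\alpha(-\lambda x^\alpha)\,dx=E_{\alpha,2}(-\lambda)$. Hence $\bar F$ has the form (4) with density $\phi(-\alpha,2-\alpha,-s)$. Since $2-\alpha\ge\alpha$, this density is nonincreasing and log-concave. Step 2 therefore applies for every $0<\alpha<1$.

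**Step 5. General initial data.** Let $H[f_0]<\infty$. Put $f_0^{(n)}=c_n\max\{1/n,\min(f_0,n)\}$, with normalizing constants $c_n\to1$. The corresponding solutions satisfy $F^{(n)}(t)\to F(t)$ in $L^1$ and $F^{(n)}(t)\le c_n(F(t)+1)$.

Convexity gives $H[F(t)]\le H[f_0]<\infty$. Dominated convergence then gives $H[F^{(n)}(t)]\to H[F(t)]$, and monotonicity passes to the limit. The same argument applies to $\bar F$. This proves Theorem 2. ∎

## 6. Dynamics of boiling under a change of external pressure

**Step 1. Local dissipation after a pressure step.** Suppose the ensemble is in equilibrium at the pressure difference $\Delta P_0$, which is switched to $\Delta P$ at $t=0$. Then

$$f_0(R)\propto\exp\left[-\frac{4\pi(\Delta P-\Delta P_0)R^3}{3k_BT}\right]$$

is monotone in $R$.

The Markov flux $j_s=-Dp_{eq}\partial_Rf_s$ satisfies $\partial_sj=Dp_{eq}\partial_R(p_{eq}^{-1}\partial_Rj)$ and vanishes at both ends for $s>0$. By the maximum principle, it keeps its initial sign. From (4),

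$$J=\frac{\alpha u}{t}\int_0^\infty s\,g(s)\,j_{us}\,ds,\qquad X=\frac1{Dp}\int_0^\infty g(s)\,j_{us}\,ds.$$

These have the same sign, which proves Theorem 3(a). The argument applies to any monotone $f_0$.

**Step 2. Absence of a finite-time singularity.** By Kanter's representation, Ref. [15], a variable with density (5) can be written as $S=V^{1-\alpha}B$. Here $V$ is a unit exponential variable, and $B>0$ is independent of $V$.

Multiplying $S$ by $u$ multiplies $V$ by $u^{1/(1-\alpha)}$. Differentiating the rescaled exponential density in $F=\mathbb E f_{uS}$ gives

$$u\,\partial_uF=\frac{N-F}{1-\alpha},\qquad N=\mathbb E[Vf_{uS}].$$

Consequently

$$\sigma=\frac{k_B\alpha}{(1-\alpha)t}\Big(H[F]-H[N]+\langle N,\ln(N/F)\rangle\Big). \tag{22}$$

Since $\mathbb EV=1$, both $F$ and $N$ are mixtures of the $f_s$. Hence $H[F]$ and $H[N]$ lie in $[0,H[f_0]]$. The log-sum inequality gives $N\ln(N/F)\le\mathbb E[f_{uS}V\ln V]$ pointwise, so

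$$0\le\langle N,\ln(N/F)\rangle\le\mathbb E[V\ln V]=\Gamma'(2)<\tfrac12.$$

Substitution in (22) proves (8). ∎

The barrier, the pressure and the distance to the spinodal enter (8) only through the initial free energy. The rate parameters $D$ and $\tau$ do not enter at all. However fast the underlying Markov kinetics, memory limits the rate of entropy release to order $1/t$.

## 7. Generality and limits of the H-theorem

The proofs of Theorems 1, 2 and 3(b) use only a strongly continuous Markov semigroup in detailed balance with a probability measure. They therefore hold in any dimension and for any confining potential. They also hold for discrete fractional master equations, including the linear Becker–Döring equations with a maximal cluster size.

A random clock and detailed balance alone do not imply the H-theorem.

**Theorem 5.** For all sufficiently small $\beta>0$, the equation $\partial_tF+\mathbf D_t^\beta F=\partial_R^2F$ on $[0,\pi]$, with reflecting ends, has a positive solution with $\sigma<0$ on a time interval.

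**Step 1. The modes.** The amplitude $a_n$ of $\cos nR$, normalized by $a_n(0)=1$, obeys $a_n'=-n^2r_n$, where

$$r_n(t)+\int_0^t\left[n^2+\frac{(t-t')^{-\beta}}{\Gamma(1-\beta)}\right]r_n(t')\,dt'=1.$$

As $\beta\to0$, the kernel converges in $L^1$ on bounded intervals. Hence $a_n$ converges in $C^1$ on such intervals to $(1+n^2e^{-(1+n^2)t})/(1+n^2)$. It suffices to give an example at $\beta=0$ with finitely many modes.

**Step 2. The example.** For small $\eta>0$, take

$$F_\infty=1+\eta(\cos2R+\cos3R)+\tfrac14\eta^2\cos R,\qquad f_0=(1-\partial_R^2)F_\infty>0.$$

At $\beta=0$ we have $F=F_\infty+O(e^{-2t})$ and $\partial_tF=-\tfrac12\eta^2e^{-2t}\cos R+O(e^{-5t})$. Expanding the logarithm gives

$$\langle\cos R,\ln F_\infty\rangle=\tfrac18\eta^2-\tfrac14\eta^2+O(\eta^3).$$

Therefore

$$\frac{dH}{dt}=\left[\frac{\eta^4}{16}+O(\eta^5)\right]e^{-2t}+O(e^{-4t}).$$

This is positive for small fixed $\eta$ and sufficiently large $t$. Fix such a $t$. By Step 1, the inequality persists near it for all small $\beta>0$. ∎

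The results are collected in the table.

| Property | Ref. [1] | This paper |
|---|---|---|
| Integral formula | Contains the future flux | Exact formulas (3), (7), (22) |
| Sign, arbitrary initial state | Imposed | Proved for $\alpha\le\alpha_*$ |
| Sign, pressure step or time average | Not derived | Proved for all $\alpha<1$ |
| Finite-time divergence | Asserted | Excluded for $\sigma$, confined to $\sigma_{fpt}$ |
| Index $z$ at $\delta=\alpha$ | $1+\alpha^2/(1-\alpha)$ | $1+\alpha^2/(2-\alpha)$ |
| Markov limit of $z$ | Infinite | 2 |

## 8. Conclusion

For $0<\alpha\le\alpha_*$, the fractional Zeldovich equation satisfies the second law at every instant. The result concerns the ordinary free energy, with no added memory term and no convexity assumption on the potential. For every $\alpha<1$, dissipation after a pressure step is locally nonnegative, the time-averaged distribution obeys the H-theorem, and the entropy production satisfies (8). Theorem 5 shows that the sign of the entropy production depends on the memory kernel.

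Two limitations remain. We have not proved Theorem 2(a) for arbitrary initial data when $\alpha_*<\alpha<1$. The value $\alpha_*$ is where log-concavity of the clock density ends, and we do not claim that the H-theorem fails beyond it. In addition, the index (10) is conditional on the power law for $M(t)$ taken from Ref. [1]. None of the other theorems uses that hypothesis.
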